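\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\pr}{\mathrm{pr}}

\title{A mean value inequality in $P$-minimal structures\\ and the Global Jacobian Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Global Jacobian Property for all $P$-minimal structures, answering a question of Kuijpers and Leenknegt. We derive it from a mean value inequality which holds on the parts of a finite definable partition, in any number of variables and for Taylor polynomials of any order. Definable Skolem functions are not needed. When they exist, we show that the structure is Hensel minimal.
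\end{abstract}

\section{Introduction}

The $o$-minimal Monotonicity Theorem is a global statement. Once finitely many points are removed, a definable function is constant or strictly monotone on the whole of each remaining interval.

For $P$-minimal structures, Haskell and Macpherson \cite{HM} conjectured a local analogue. Kuijpers and Leenknegt \cite{KL} proved it for \emph{strictly} $P$-minimal structures, those elementarily equivalent to a structure on a finite extension of $\Q_p$. Their Local Jacobian Property says that all but finitely many points lie in a ball on which a given definable function is constant, or is strictly differentiable and scales all distances by $\abs{f'}$. Johnson \cite{J} later proved generic strict differentiability and an inverse function theorem in every $P$-minimal structure. These results give no control over the size of the balls.

A global result requires a substitute for the intervals between the points of a finite set. Let $K$ be a $p$-adically closed field with valuation $v$, value group $\Gamma\supseteq\Z$ and uniformizer $\pi$. Write $\abs{x}\le\abs{y}$ for $v(x)\ge v(y)$, and call $B_\delta(y)=\{x\mid v(x-y)\ge\delta\}$ the ball of radius $\delta\in\Gamma$ around $y$.

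\begin{definition}
Let $C\subseteq K$ be finite and $m\in\N$. The ball $B_\delta(y)$ is \emph{$m$-far from $C$} if $B_{\delta-m}(y)\cap C=\emptyset$.
\end{definition}

Thus each point outside $C$ lies in such a ball whose diameter is a fixed fraction of the distance from the point to $C$.

\begin{definition}\label{def:jac}
Let $n\ge1$. A function $f$ has the \emph{$n$-Jacobian Property} on a ball $B\subseteq K$ if
\begin{itemize}
\item[(a)] $f$ maps $B$ bijectively onto a ball,
\item[(b)] $f$ is strictly differentiable on $B$, with nowhere vanishing derivative,
\item[(c)] $\abs{f'(y)-f'(x)}\le\abs{\pi^nf'(x)}$ for all $x,y\in B$,
\item[(d)] $\abs{f(y)-f(x)-f'(x)(y-x)}\le\abs{\pi^nf'(x)(y-x)}$ for all $x,y\in B$.
\end{itemize}
\end{definition}

In that case $\abs{f'}$ is constant on $B$ and $\abs{f(y)-f(x)}=\abs{f'}\abs{y-x}$, so $f$ is strictly monotone on $B$ in the sense of \cite{KL}. The problem of a global Jacobian Property was left open in \cite[Section 1.3]{KL}, even for structures on $\Q_p$. We state it as follows.

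\begin{question}
Let $f:K\to K$ be definable in a $P$-minimal structure, and let $n\ge1$. Are there a finite set $C$ and an integer $m$ such that, on every ball $m$-far from $C$, the function $f$ is constant or has the $n$-Jacobian Property?
\end{question}

We show that the answer is yes. This is the case of one variable and order one of a general theorem on Taylor approximation.

\subsection{The mean value theorem in the $p$-adic context}

Over the reals, one passes from derivatives to global estimates by the mean value theorem. Over $K$, the characteristic function of a small ball already violates any such estimate, so one has to allow a partition of the domain.

For semi-algebraic and subanalytic functions much is known. The global Jacobian Property is due to Cluckers and Lipshitz \cite{CL}. Cluckers, Comte and Loeser \cite{CCL} showed that locally $1$-Lipschitz functions are piecewise Lipschitz, and Cluckers and Halupczok \cite{CH} that the constant $1$ can be kept. These arguments rest on cell decomposition with definable centers, which can fail in a $P$-minimal structure \cite{CN}.

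The Jacobian Property also holds in the $1$-h-minimal fields of Cluckers, Halupczok, Rideau-Kikuchi and Vermeulen \cite{CHR,CHRV}, but $P$-minimal structures need not belong to that class. In equicharacteristic zero, Cluckers \cite[Goal Statement 2.4]{C26} formulates the goal of a Taylor approximation of any order $r$ and in any dimension, on the open fibers of a definable map to the leading term structure, with error at most the largest Taylor term of degree $r$. This is known in one variable and on products of balls \cite{CHR}. It is described in \cite{C26} as easier in the semi-algebraic and subanalytic settings, and as work in progress in general. Theorem \ref{thm:jac} below gives the $P$-minimal counterpart of that goal. We do not treat equicharacteristic zero.

\subsection{Basic definitions and facts}\label{sec:facts}

An expansion $(K,\Lm)$ of a $p$-adically closed field is \emph{$P$-minimal} if, in every model of its theory, all definable subsets of the field are semi-algebraic. Definable means with parameters unless a parameter set is named, and $\Gamma$ is treated as an imaginary sort. Let $\cO$ be the valuation ring and $q$ the size of the residue field. We assume that each class of $\cO/p\cO$ contains a $\emptyset$-definable element. This is automatic if $K\equiv\Q_p$ as a field, and otherwise amounts to naming finitely many constants. The same then holds for $\cO/\pi^n\cO$, and we take $\pi$ to be $\emptyset$-definable.

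On $K^d$ we put $v(x)=\min_k v(x_k)$ and define balls as before. A \emph{box} is a product of $d$ balls of $K$. A set \emph{splits} a ball if it meets both the ball and does not contain it. We use the following three results about $P$-minimal structures.

\begin{theorem}[Cluckers \cite{C03}]\label{thm:pres}
The induced structure on $\Gamma$ is that of a pure $\Z$-group. In particular, each nonempty definable subset of $\Gamma_{\ge0}$ has a least element. The domain of a definable function $\Gamma_{\ge0}\to\Gamma$ is a finite union of sets on which it is affine, each the intersection of an interval and a congruence class.
\end{theorem}

\begin{theorem}[Cubides Kovacsics and Delon \cite{CD}]\label{thm:prep}
\leavevmode
\begin{itemize}
\item[(a)] Let $W\subseteq K\times\Gamma^k$ be definable. There are a finite set $C\subseteq K$ and $m\in\N$ such that no fiber $W_\gamma\subseteq K$ splits a ball that is $m$-far from $C$.
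\item[(b)] A continuous definable function from a ball of $K$ to $\Gamma$ has a maximum.
\end{itemize}
\end{theorem}

Part (b) is a case of \cite[Theorem (B)]{CD}. For (a), the set $W$ is semi-algebraic by \cite[Theorem (C)]{CD}, which builds on \cite{DH}. For semi-algebraic $W$, the assertion is \cite[Proposition 2.3.2 and Remark 2.3.3]{CHRV}, applied to the pure valued field, which is Hensel minimal by \cite[Corollary 6.2.7]{CHR}.

A function $f$ on an open set $U\subseteq K^d$ is \emph{differentiable} at $x$ if there is a linear form $\ell$ such that, for each $\eta\in\Gamma$,
\[v\bigl(f(y)-f(x)-\ell(y-x)\bigr)\ge\eta+v(y-x)\]
for all $y$ near $x$. It is \emph{strictly} differentiable at $x$ if this estimate holds for all pairs of points near $x$. For $r\ge2$, we call $f$ \emph{$r$ times differentiable} if it is differentiable on $U$ and its partial derivatives are $r-1$ times differentiable.

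\begin{theorem}[Johnson \cite{J}]\label{thm:johnson}
A definable function $f:X\subseteq K^d\to K$ is strictly differentiable on a definable open set $U\subseteq X$ with $\dim(X\setminus U)<d$.
\end{theorem}

The largest such $U$ is definable over the same parameters as $f$. By iteration, every definable function is $r$ times differentiable outside a set of lower dimension. We will see in Lemma \ref{lem:young} that its partial derivatives commute. In multi-index notation, put
\[f_\alpha=\frac{\partial^\alpha f}{\alpha!},\qquad T^{<r}_xf(y)=\sum_{\abs{\alpha}<r}f_\alpha(x)(y-x)^\alpha,\qquad T^{\le r}_xf=T^{<r+1}_xf.\]

\subsection{Main results}

In all four theorems, $(K,\Lm)$ is an arbitrary $P$-minimal structure. The first one plays the role of Taylor's theorem with Lagrange remainder.

\begin{theorem}[Mean value inequality]\label{thm:mvi}
Let $A\subseteq K$ and $r\ge1$. Let $U\subseteq K^d$ be open, and let $f:U\to K$ be $A$-definable and $r$ times differentiable. There are $M\in\N$ and a finite partition of $U$ into $A$-definable sets such that, for $x,y$ in the same part,
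\[\abs{f(y)-T^{<r}_xf(y)}\le\abs{\pi}^{-M}\max_{\abs{\alpha}=r}\ \max_{z\in\{x,y\}}\abs{f_\alpha(z)(y-x)^\alpha}.\]
\end{theorem}

The derivatives are evaluated only at the two points $x$ and $y$. When they have the same size at both, or are bounded, the constant disappears.

\begin{theorem}[Jacobian Property of order $r$]\label{thm:jac}
Let $f$ be as in Theorem \ref{thm:mvi}, and let $n\in\N$. There is a finite partition of $U$ into $A$-definable sets such that the following hold for $x,y$ in the same part.
\begin{itemize}
\item[(a)] If $\abs{f_\alpha(x)}=\abs{f_\alpha(y)}$ whenever $\abs{\alpha}=r$, then $\abs{f_\alpha(y)-f_\alpha(x)}\le\abs{\pi^nf_\alpha(x)}$ for these $\alpha$, and
\[\abs{f(y)-T^{\le r}_xf(y)}\le\abs{\pi}^{n}\max_{\abs{\alpha}=r}\abs{f_\alpha(x)(y-x)^\alpha}.\]
\item[(b)] If $\abs{f_\alpha(x)}\le1$ whenever $\abs{\alpha}=r$, then $\abs{f(y)-T^{<r}_xf(y)}\le\abs{y-x}^r$.
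\end{itemize}
\end{theorem}

For $r=1$, part (b) says that a definable function with gradient bounded by $1$ is piecewise $1$-Lipschitz. Part (a), with $d=r=1$, leads to the answer to the Question.

\begin{theorem}[Global Jacobian Property]\label{thm:global}
Let $f:X\subseteq K\to K$ be definable and $n\ge1$. There are a finite set $C\subseteq K$ and $m\in\N$ such that every ball $B$ which meets $X$ and is $m$-far from $C$ is contained in $X$, and $f$ is constant on $B$ or has the $n$-Jacobian Property on $B$.
\end{theorem}

Our method also relates $P$-minimality to $\omega$-h$^{\mathrm{mix}}$-minimality, a strong form of Hensel minimality whose definition is recalled in Section \ref{sec:general}.

\begin{theorem}\label{thm:hmin}
The condition defining $\omega$-h$^{\mathrm{mix}}$-minimality holds in $(K,\Lm)$ whenever the parameter set is an elementary substructure. Hence every $P$-minimal theory with definable Skolem functions is $\omega$-h$^{\mathrm{mix}}$-minimal, and in particular $1$-h-minimal.
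\end{theorem}

Two examples explain the form of these statements. First, let $f(x)=x^p$ on $\Q_p$ and $r=1$. Any finite partition has a part containing points with $\abs{x}<\abs{y}$, and then
\[\abs{f(y)-f(x)}=\abs{p}^{-1}\abs{f'(y)(y-x)}.\]
So one cannot take $M=0$ in Theorem \ref{thm:mvi}, nor omit the hypothesis in Theorem \ref{thm:jac}(a).

Second, $C$ need not be definable over the parameters of $f$. Take a saturated field $K\succ\Q_p$, a transcendental $a\in\Z_p$ and $\gamma>\Z$, and add a predicate for $B_\gamma(a)$. This structure is $P$-minimal. A finite $\emptyset$-definable set $C$ is algebraic over $\Q(a',t)$ whenever $a'\in B_\gamma(a)$ and $v(t)=\gamma$. Using two algebraically independent such pairs, we see that $C$ consists of algebraic numbers. Hence $B_{\gamma-1}(a)$ is $m$-far from $C$ for every $m$, while the characteristic function of $B_\gamma(a)$ is neither constant nor injective on it. The same example shows that Theorem \ref{thm:hmin} fails for arbitrary parameter sets.

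Section \ref{sec:prelim} proves a scaling property of definable relations and deduces a gradient inequality. In Section \ref{sec:main} we apply this inequality along the orbit of an automorphism to obtain the first three theorems. Section \ref{sec:general} deals with families and with Hensel minimality.

\section{Proofs of the main results}

Once the formulas, the integers and the size of $C$ are fixed, our conclusions are first order. We may therefore assume that $K$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for some large $\kappa$. Parameter sets $A$ are now subsets of $K\cup\Gamma$ of size less than $\kappa$. We write $a\equiv_Ab$ if $a$ and $b$ have the same type over $A$, that is, if an automorphism fixing $A$ pointwise sends $a$ to $b$.

For $\gamma,\delta\in\Gamma\cup\{\infty\}$, write $\gamma\lesssim\delta$ if $\gamma\le\delta+n$ for some $n\in\N$, and $\gamma\gg\delta$ otherwise. For $t\ne0$, write $s\sim t$ if $v(s-t)\gg v(t)$. Given $\delta\in\Gamma$, call a set $Y\subseteq K$
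\begin{itemize}
\item \emph{$\delta$-thick} if it contains a ball of radius $\lesssim\delta$,
\item \emph{$\delta$-finite} if it meets only finitely many balls of radius $\delta$.
\end{itemize}
We first record some consequences of Theorem \ref{thm:prep}(a).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] For each definable family of subsets of $K$ there is $N\in\N$ such that each member splits at most $N$ balls of any given radius.
\item[(b)] A definable map from a ball of radius $\delta$ in $K$ to $\Gamma^k$ is constant on a subball of radius $\lesssim\delta$. In particular, if a finite union of definable sets is $\delta$-thick, then so is one of them.
\item[(c)] A definable set $Y\subseteq K$ that is not $\delta$-finite contains a ball of radius $\ll\delta$.
\item[(d)] Let $W\subseteq K\times\Gamma^k\times\Gamma$ be definable, with each fiber $W_{\gamma,\delta}$ being $\delta$-finite. There are a finite set $C$ and $m\in\N$ such that $W_{\gamma,\delta}\subseteq\bigcup_{c\in C}B_{\delta-m}(c)$ for all $\gamma,\delta$.
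\end{itemize}
\end{lemma}

\begin{proof}
(a) With $C,m$ as in Theorem \ref{thm:prep}(a), a single set splits at most $q^m\#C$ balls of each radius. Saturation makes the bound uniform.

(b) Take $C,m$ for the graph of the map, and $l$ with $q^l>\#C$. Some subball of radius $\delta+l$ misses $C$. Its subballs of radius $\delta+l+m$ are $m$-far from $C$, so the map is constant on each of them.

(c) For each $n\in\N$, the set $Y$ meets infinitely many balls of radius $\delta-n$, so by (a) it contains one. Now use saturation.

(d) By saturation there is $l\in\N$ such that each $W_{\gamma,\delta}$ meets fewer than $q^l$ balls of radius $\delta$. It therefore splits every ball of radius $\delta-l$ that it meets. Apply Theorem \ref{thm:prep}(a) to $W$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If an automorphism $\sigma$ fixes $\mu\in\Gamma$, then $v(\sigma(t)-t)\gg\mu$ whenever $v(t)\ge\mu$.
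\end{lemma}

\begin{proof}
For $\mu=0$ this holds because $\sigma$ acts trivially on each $\cO/\pi^n\cO$. In general, choose $t_0$ with $v(t_0)=\mu$. By Hensel's lemma, each coset of the $n$-th powers in $K^\times$ has a $\emptyset$-definable representative $\pi^iu$. Hence the unit $\sigma(t_0)/t_0$ is an $n$-th power for every $n\ge1$. It is therefore trivial in each of the finite groups $(\cO/\pi^l\cO)^\times$, so $\sigma(t_0)\sim t_0$. Combine this with the first case, applied to $t/t_0$.
\end{proof}

\subsection{Preliminary lemmas}\label{sec:prelim}

For $R\subseteq K^d\times K$ and $Q\subseteq K^d$, let $R(Q)$ be the set of $y$ such that $(x,y)\in R$ for some $x\in Q$. The next lemma is the key step. It replaces the Haar measure argument of \cite[Lemma 1.6]{KL}. Even over $\Q_p$, a direct comparison of measures would only give $\delta+d\lambda$ in the conclusion.

\begin{lemma}\label{lem:zoom}
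Let $R\subseteq K^d\times K$ be definable, and let $Q\subseteq K^d$ be a ball of radius $\gamma$ such that $R(Q)$ is $\delta$-thick. For every $\lambda\in\Gamma_{\ge0}$ there is a ball $Q'\subseteq Q$ of radius $\gamma+\lambda$ such that $R(Q')$ is $(\delta+\lambda)$-thick.
\end{lemma}

\begin{proof}
Restricting $R$ and making affine changes of variables, we may assume that $\gamma=\delta=0$, $Q=\cO^d$, $R\subseteq\cO^d\times\cO$ and $R(\cO^d)=\cO$. We use induction on $d$.

\medskip\noindent\emph{The case $d=1$.}
Let $\rho(\lambda)$ be the least radius of a ball contained in some $R(B)$, where $B\subseteq\cO$ is a ball of radius $\lambda$. Put $\rho(\lambda)=\infty$ if there is no such ball. Then $\rho(0)=0$, and we must show that $\rho(\lambda)\lesssim\lambda$.

Take $N$ as in Lemma \ref{lem:basic}(a) for the family of all sets $R(B)$, and $c\in\N$ with $q^c>N$. We claim that
\begin{equation}\label{eq:step}
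\rho(\lambda+k)\le\rho(\lambda)+k+c\qquad\text{for all }\lambda\ge0,\ k\in\N.
\end{equation}
Indeed, suppose that $B$ has radius $\lambda$ and that $D\subseteq R(B)$ is a ball of radius $\rho(\lambda)$. Then $D$ is covered by the $q^k$ sets $R(B')$, where $B'\subseteq B$ has radius $\lambda+k$. Together they split at most $Nq^k$ of the $q^{k+c}$ subballs of $D$ of radius $\rho(\lambda)+k+c$. One of these subballs is split by none of them, and so lies in some $R(B')$. This proves \eqref{eq:step}.

By \eqref{eq:step} there is no least $\lambda$ with $\rho(\lambda)=\infty$, so $\rho$ takes its values in $\Gamma$. Put $\tau(\lambda)=\rho(\lambda)-\lambda$, so that $\tau(\lambda+k)\le\tau(\lambda)+c$ for $k\in\N$. By Theorem \ref{thm:pres}, there are an integer $e\ge1$ and a partition of $\Gamma_{\ge0}$ into finitely many intervals, say $s$ of them, on which $t\mapsto\tau(et)$ is affine. We may assume that each interval is a point or is infinite. On an infinite interval the slope is at most $0$, because $c$ does not depend on $k$. From the end of one interval to the start of the next, the function increases by at most $c$. Hence $\tau(et)\le sc$ for all $t$, and $\tau\le(s+1)c$ everywhere.

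\medskip\noindent\emph{The case $d>1$.}
For $y\in\cO$, put $R_y=\{x\mid(x,y)\in R\}$, and let $\pr_i$ be the $i$-th coordinate projection. Let $j(y)$ be the least $j\in[0,\lambda]$ such that either $j=\lambda$, or some $\pr_i(R_y)$ contains a ball of radius $j$. Let $S_i(y)$ be the set of balls of radius $j(y)$ that meet $\pr_i(R_y)$.

The set $\pr_i(R_y)$ contains no ball of radius $j(y)-1$, so it splits each such ball that it meets. By Lemma \ref{lem:basic}(a), the sets $S_i(y)$ are finite, of bounded size. By Lemma \ref{lem:basic}(b), after restricting $y$ to a ball of finite radius and rescaling, we may assume that $j(y)=j$ and all $\#S_i(y)$ are independent of $y$.

We next find a ball $D\subseteq\cO$ of radius $\lesssim j$ on which all $S_i$ are constant. For $\epsilon\ge j$, let $R_{i,\epsilon}$ be the set of $(t,y)\in\cO\times\cO$ such that
\[B_j(t)\in S_i(y),\quad\text{but}\quad B_j(t)\notin S_i(y')\text{ for some }y'\in B_\epsilon(y).\]
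If $B$ has radius $j$, then by this definition $R_{i,\epsilon}(B)$ contains no ball of radius $\epsilon$. For $\epsilon\gg j$ it is therefore not $j$-thick, and the case $d=1$ shows that $R_{i,\epsilon}(\cO)$ is not $0$-thick. By Lemma \ref{lem:basic}(b),
\begin{equation}\label{eq:notcover}
\bigcup_{i=1}^dR_{i,\epsilon}(\cO)\ne\cO
\end{equation}
for every $\epsilon\gg j$. Let $\epsilon\ge j$ be least such that \eqref{eq:notcover} holds. Then $\epsilon\lesssim j$, since otherwise $\epsilon-1\gg j$. Choose $y_0\in\cO$ outside the union and put $D=B_\epsilon(y_0)$. For $y\in D$ we have $S_i(y_0)\subseteq S_i(y)$, and these sets have the same size, so they are equal.

Let $\mathcal Q$ be the finite set of products $B_1\times\dots\times B_d$ with $B_i\in S_i(y_0)$. These are balls of radius $j$, and they cover $R_y$ for every $y\in D$. In particular their images under $R$ cover $D$. If $j=\lambda$, we conclude by Lemma \ref{lem:basic}(b).

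Suppose that $j<\lambda$. Choose a point $t_B$ in each ball $B\in\bigcup_iS_i(y_0)$. For every $y\in D$, some $\pr_i(R_y)$ contains a ball $B\in S_i(y_0)$, and hence contains $t_B$. So $D$ is covered by the images of the finitely many slices
\[\{x\in B_1\times\dots\times B_d\mid x_i=t_{B_i}\},\qquad B_1\times\dots\times B_d\in\mathcal Q,\quad 1\le i\le d.\]
One slice has a $j$-thick image. View it as a ball of radius $j$ in $K^{d-1}$ and apply the induction hypothesis with $\lambda-j$. We obtain a subball of the slice of radius $\lambda$ whose image is $\lambda$-thick. The ball $Q'\subseteq\cO^d$ of radius $\lambda$ containing it is as required.
\end{proof}

\begin{corollary}\label{cor:scale}
Let $R\subseteq K^d\times K$ be definable, let $Q$ be a box with radii $\gamma_1,\dots,\gamma_d$, and let $\lambda\ge0$. If $R(Q')$ is $(\delta+\lambda)$-finite for every box $Q'\subseteq Q$ with radii $\gamma_1+\lambda,\dots,\gamma_d+\lambda$, then $R(Q)$ is $\delta$-finite.
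\end{corollary}

\begin{proof}
Rescale the coordinates so that $Q$ is a ball. If $R(Q)$ is not $\delta$-finite, then it is $\delta'$-thick for some $\delta'\ll\delta$, by Lemma \ref{lem:basic}(c). Some $R(Q')$ is then $(\delta'+\lambda)$-thick, and so is not $(\delta+\lambda)$-finite.
\end{proof}

This yields a quantitative Sard lemma, in the spirit of Yomdin \cite{Y}.

\begin{lemma}\label{lem:sard}
Let $G$ be definable and differentiable on an open set $U\subseteq K^d$. Let $X\subseteq U$ be definable and contained in a box with radii $\gamma_1,\dots,\gamma_d$. If $v(\partial_kG)\ge\delta-\gamma_k$ on $X$ for all $k$, then $G(X)$ is $\delta$-finite.
\end{lemma}

\begin{proof}
We may assume that the box is $\cO^d$. For $\lambda\ge0$, let $X_\lambda$ be the set of $x\in X$ such that
\[v(G(y)-G(x))\ge\delta+v(y-x)\quad\text{for all }y\in X\cap B_\lambda(x).\]
If $Q'$ is a ball of radius $\lambda$, then $G(X_\lambda\cap Q')$ lies in a single ball of radius $\delta+\lambda$. So $G(X_\lambda)$ is $\delta$-finite by Corollary \ref{cor:scale}. The sets $X_\lambda$ increase with $\lambda$, and they cover $X$ by differentiability. By saturation, each countable subset of $X$ lies in one of them. Hence $G(X)$ is $\delta$-finite.
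\end{proof}

The following is a relative of the real Bochnak--{\L}ojasiewicz inequality, and of the finiteness of the set of asymptotic critical values in \cite{Ku}.

\begin{proposition}\label{prop:loj}
Let $G$ be definable and differentiable on an open set $U\subseteq K^d$, and let $w\in K^d$. There are a finite set $C\subseteq K$ and $m\in\N$ such that for every $x\in U$ there is $c\in C$ with
\[v(G(x)-c)\ge\min_k v\bigl((x_k-w_k)\,\partial_kG(x)\bigr)-m.\]
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma^d$ and $\delta\in\Gamma$, put
\[X_{\gamma,\delta}=\{x\in U\mid \delta-v(\partial_kG(x))\le\gamma_k\le v(x_k-w_k)\text{ for all }k\}.\]
Each $G(X_{\gamma,\delta})$ is $\delta$-finite by Lemma \ref{lem:sard}. Take $C$ and $m$ for this family from Lemma \ref{lem:basic}(d). If $\delta\in\Gamma$ is at most the minimum in the statement, then $x\in X_{\gamma,\delta}$ for some $\gamma$, so $v(G(x)-c)\ge\delta-m$ for some $c\in C$. This proves the claim when the minimum lies in $\Gamma$. When it is $\infty$, we can take $\delta$ arbitrarily large, so $G(x)\in C$.
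\end{proof}

The usual proof that partial derivatives commute relies on the mean value theorem. We use instead a double pigeonhole argument of the kind found in Shelah's proof of the Hales--Jewett theorem \cite{S}.

\begin{lemma}\label{lem:young}
If $f$ is definable and $r$ times differentiable, then its partial derivatives of order at most $r$ do not depend on the order of differentiation.
\end{lemma}

\begin{proof}
It suffices to treat $d=r=2$ at the origin. Suppose that $c=\partial_2\partial_1f(0)$ differs from $\tilde c=\partial_1\partial_2f(0)$, and fix $\eta\in\Gamma$ with $\eta\gg v(c-\tilde c)$. Put
\begin{align*}
g_{t,t'}(s)&=f(s,t')-f(s,t)-c(t'-t)s,\\
\tilde g_{s,s'}(t)&=f(s',t)-f(s,t)-\tilde c(s'-s)t.
\end{align*}
Since $\partial_1f$ and $\partial_2f$ are differentiable at $0$, there is $h\ne0$ such that the derivatives of these functions have valuation at least $\eta+v(h)$ for $s,s',t,t'\in h\cO$. Let $\delta=\eta+2v(h)$. By Lemma \ref{lem:sard} and saturation, there is $L\in\N$ such that each of these functions maps $h\cO$ into a union of $L$ balls of radius $\delta$.

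Let $I=\{0,h,\dots,Lh\}$. As $h\Z$ is infinite, it contains distinct $s,s'$ with $v(g_{t,t'}(s')-g_{t,t'}(s))\ge\delta$ for all $t,t'\in I$. Next, there are distinct $t,t'\in I$ with $v(\tilde g_{s,s'}(t')-\tilde g_{s,s'}(t))\ge\delta$. Subtracting gives
\[v\bigl((c-\tilde c)(s'-s)(t'-t)\bigr)\ge\delta.\]
But $(s'-s)(t'-t)$ is a nonzero integer multiple of $h^2$, so $v(c-\tilde c)\gtrsim\eta$. This is a contradiction.
\end{proof}

\subsection{Proofs of the main results (for a single function)}\label{sec:main}

We first prove the inequalities for two points of the same type. In this subsection $f:U\to K$ is $A$-definable and $r$ times differentiable, unless stated otherwise.

\begin{proposition}\label{prop:main}
Let $a,b\in U$ with $a\equiv_Ab$, and put
\[\theta=\min\bigl\{v\bigl(f_\alpha(z)(b-a)^\alpha\bigr)\bigm|\abs{\alpha}=r,\ z\in\{a,b\}\bigr\}.\]
Then $v(f(b)-T^{<r}_af(b))\gtrsim\theta$.
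\end{proposition}

\begin{proof}
We use induction on $r$. Consider the polynomial $P=T^{<r}_bf-T^{<r}_af$. The quantity to be estimated is $u=P(b)$. Put
\[Q=\{z\in K^d\mid v(z_k-a_k)\ge v(b_k-a_k)\text{ for all }k\}.\]
This is a product of balls and points which contains $a$ and $b$. For $z\in Q$ and any multi-index $\beta$,
\begin{equation}\label{eq:box}
v((z-a)^\beta)\ge v((b-a)^\beta)\quad\text{and}\quad v((z-b)^\beta)\ge v((b-a)^\beta).
\end{equation}
For $1\le\abs{\beta}<r$ we have
\[\partial^\beta P(b)=\partial^\beta f(b)-T_a^{<r-\abs{\beta}}(\partial^\beta f)(b).\]
Apply the induction hypothesis to $\partial^\beta f$, noting that $(\partial^\beta f)_{\alpha}$ is an integer multiple of $f_{\alpha+\beta}$. With \eqref{eq:box}, this gives $v(\partial^\beta P(b)(z-b)^\beta)\gtrsim\theta$ for $z\in Q$. Expanding $P$ around $b$, we find that
\[v(P(z)-u)\gtrsim\theta\quad\text{for all }z\in Q.\]
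For $r=1$ this holds trivially, since $P$ is constant.

Suppose for a contradiction that $\delta=v(u)\ll\theta$. Then $P(z)\sim u$ on $Q$. Let $\sigma$ be an automorphism over $A$ with $\sigma(a)=b$. For $i\in\N$, let $a_i,P_i,Q_i,u_i,\delta_i,\theta_i$ be the images of $a,P,Q,u,\delta,\theta$ under $\sigma^i$. Thus
\begin{equation}\label{eq:orbit}
P_i=T^{<r}_{a_{i+1}}f-T^{<r}_{a_i}f,\qquad P_i(z)\sim u_i\ \text{ for }z\in Q_i,\qquad\delta_i\ll\theta_i.
\end{equation}

The $k$-th factors of $Q_0$ and $Q_1$ both contain $b_k$, so one contains the other. Applying powers of $\sigma$, we see that the $k$-th factors of all the $Q_i$ form a chain. By saturation there is a point $w\in\bigcap_iQ_i$. It need not lie in $U$.

As in the classical proof of Taylor's theorem, consider the differentiable function $G(x)=T^{<r}_xf(w)$ on $U$. Its partial derivatives telescope:
\[(w_k-x_k)\,\partial_kG(x)=\sum_{\abs{\alpha}=r}\alpha_k\,f_\alpha(x)(w-x)^\alpha.\]
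By Proposition \ref{prop:loj}, there are a finite set $C$ and elements $c_i\in C$ with
\[v(G(a_i)-c_i)\gtrsim\min_{\abs{\alpha}=r}v\bigl(f_\alpha(a_i)(w-a_i)^\alpha\bigr).\]
By \eqref{eq:box}, the right side is at least $\theta_i$, because $w\in Q_i$. For $i\ge1$ it is also at least $\theta_{i-1}$, because $w\in Q_{i-1}$. Choose $i<j$ with $c_i=c_j$. Then
\begin{equation}\label{eq:close}
v(G(a_j)-G(a_i))\gtrsim\min(\theta_i,\theta_{j-1})\gg\min(\delta_i,\delta_{j-1}).
\end{equation}

On the other hand, \eqref{eq:orbit} gives
\[G(a_j)-G(a_i)=\sum_{l=i}^{j-1}P_l(w),\qquad\text{with }P_l(w)\sim u_l.\]
Since $\sigma$ preserves the order of $\Gamma$, the sequence $(\delta_l)$ is strictly monotone or constant. In the first case the terms have distinct valuations, so the sum has valuation $\min(\delta_i,\delta_{j-1})$. In the second case $u_l\sim u$ for all $l$, by Lemma \ref{lem:rigid}, so the sum has valuation $\delta+v(j-i)\lesssim\delta$. Both cases contradict \eqref{eq:close}.
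\end{proof}

The argument in the constant case is a variant of the averaging by which Denef \cite[Lemma 7.1]{D} selects a point from a finite set.

\begin{proof}[Proof of Theorem \ref{thm:mvi}]
Consider the following conditions on $(x,y)\in U^2$: that $\phi(x)\leftrightarrow\phi(y)$, for each $\Lm(A)$-formula $\phi$, and that the inequality of the theorem fails, for each $M\in\N$. By Proposition \ref{prop:main} they have no common solution. By saturation, some finite subset has none. Take the largest $M$ in this subset, and partition $U$ by the truth values of the formulas $\phi$ occurring in it.
\end{proof}

To remove the constant, we subtract from $f$ a polynomial whose coefficients of degree $r$ are very close to the $f_\alpha(a)$. These coefficients must be chosen so that they do not distinguish $a$ from $b$.

\begin{lemma}\label{lem:generic}
Suppose that $a\equiv_Ab$, that $\mu\in A\cap\Gamma$, and that $c\in K$ satisfies $v(c)\ge\mu$. There is $t\in K$ with $v(t-c)\gg\mu$ and $a\equiv_{A\cup\{t\}}b$.
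\end{lemma}

\begin{proof}
By saturation it suffices, given $n\in\N$ and finitely many $\Lm(A)$-formulas $\phi(t,x)$, to find $t\in B_{\mu+n}(c)$ such that $\phi(t,a)\leftrightarrow\phi(t,b)$ for each of them. By Lemma \ref{lem:basic}(b), the truth values of the $\phi(t,a)$ are constant on some ball $D\subseteq B_{\mu+n}(c)$ of radius $\lesssim\mu$. Let $\sigma$ be an automorphism over $A$ with $\sigma(a)=b$, and let $t\in D$. Then $\sigma^{-1}(t)\in D$ by Lemma \ref{lem:rigid}, so
\[\phi(t,b)\iff\phi(\sigma^{-1}(t),a)\iff\phi(t,a).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $a,b\in U$ with $a\equiv_Ab$. For $\abs{\alpha}=r$, suppose that $v(f_\alpha(a))\ge\mu_\alpha$, where $\mu_\alpha\in(A\cap\Gamma)\cup\{\infty\}$. Then for all $n\in\N$ we have $v(f_\alpha(b)-f_\alpha(a))\ge\mu_\alpha+n$ and
\[v\bigl(f(b)-T^{\le r}_af(b)\bigr)\ge\min_{\abs{\alpha}=r}\bigl(\mu_\alpha+v((b-a)^\alpha)\bigr)+n.\]
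\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{lem:rigid} if $\mu_\alpha\in\Gamma$. If $\mu_\alpha=\infty$, then $f_\alpha(a)=f_\alpha(b)=0$, and we put $t_\alpha=0$. For the other $\alpha$, apply Lemma \ref{lem:generic} repeatedly to get $t_\alpha$ with $v(t_\alpha-f_\alpha(a))\gg\mu_\alpha$, in such a way that $a$ and $b$ have the same type over $A'=A\cup\{t_\alpha\mid\abs{\alpha}=r\}$.

Let $g(x)=f(x)-\sum_{\abs{\alpha}=r}t_\alpha x^\alpha$. For $\abs{\alpha}=r$ we have $g_\alpha=f_\alpha-t_\alpha$, so $g_\alpha(a)$ and $g_\alpha(b)$ have valuation at least $\mu_\alpha+n$ for every $n$. By Proposition \ref{prop:main} over $A'$, the element $g(b)-T^{<r}_ag(b)$ satisfies the required bound for every $n$. So does each term $g_\alpha(a)(b-a)^\alpha$ with $\abs{\alpha}=r$, and hence so does
\[g(b)-T^{\le r}_ag(b)=f(b)-T^{\le r}_af(b).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
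By the saturation argument used for Theorem \ref{thm:mvi}, it suffices to prove (a) and (b) when $x\equiv_Ay$. For (a), put $\mu_\alpha=v(f_\alpha(x))=v(f_\alpha(y))$. An automorphism over $A$ sending $x$ to $y$ fixes each $\mu_\alpha$. We may thus add those $\mu_\alpha$ that lie in $\Gamma$ to $A$, and apply Proposition \ref{prop:sharp}. For (b), apply that proposition with all $\mu_\alpha=0$, and note that the terms of degree $r$ in $T^{\le r}_xf(y)$ have valuation at least $r\,v(y-x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Theorem \ref{thm:johnson}, $f$ is strictly differentiable on a definable open set $U$ with $X\setminus U$ finite. Let $U_1,\dots,U_s$ be the partition of $U$ given by Theorem \ref{thm:jac} for $r=1$. Apply Theorem \ref{thm:prep}(a) to the family consisting of $X\setminus U$ and the sets
\[\{x\in U_i\mid v(f'(x))=\mu\},\qquad 1\le i\le s,\quad\mu\in\Gamma\cup\{\infty\},\]
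to obtain $C$ and $m$. Let $B=B_\delta(x_0)$ be $m$-far from $C$ and meet $X$. Being infinite, $B$ lies in one of the displayed sets, so Theorem \ref{thm:jac}(a) applies to all $x,y\in B$. If $\mu=\infty$, then $f$ is constant on $B$. Otherwise (b), (c) and (d) of Definition \ref{def:jac} hold, and $f$ maps $B$ injectively into $B'=B_{\delta+\mu}(f(x_0))$.

Suppose that $z\in B'\setminus f(B)$. By Theorem \ref{thm:prep}(b), the function $v(f(x)-z)$ attains a maximum at some $x\in B$. The Newton iterate $y=x+(z-f(x))/f'(x)$ lies in $B$, and (d) gives $v(f(y)-z)\ge v(f(x)-z)+n$. This is impossible, so $f(B)=B'$.
\end{proof}

\subsection{Generalisation to families and Hensel minimality}\label{sec:general}

Our results are uniform in parameters.

\begin{theorem}[Definable families]
Let $f:U\subseteq K^l\times K^d\to K$ be $A$-definable. Suppose that each fiber $U_s$ is open and that each $f(s,\cdot)$ is $r$ times differentiable. In Theorems \ref{thm:mvi} and \ref{thm:jac}, the partitions for the functions $f(s,\cdot)$ can be taken to be the fibers of one finite $A$-definable partition of $U$, with $M$ independent of $s$. In Theorem \ref{thm:global}, both $m$ and $\#C$ can be bounded uniformly in any definable family.
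\end{theorem}

\begin{proof}
Apply Propositions \ref{prop:main} and \ref{prop:sharp} with $s$ added to $A$, and run the saturation argument in the variables $(s,x,y)$, with the conditions $\phi(s,x)\leftrightarrow\phi(s,y)$. For the last assertion, the set of $s$ for which given bounds on $m$ and $\#C$ suffice is definable. These countably many sets cover the parameter space, so finitely many of them do.
\end{proof}

For $\lambda\in\Gamma_{\ge0}$, let $\RV_\lambda$ consist of $0$ and the balls $B_{v(a)+\lambda+1}(a)$ with $a\in K^\times$. In our notation, \cite[Definition 2.2.1]{CHRV} calls a theory \emph{$\omega$-h$^{\mathrm{mix}}$-minimal} if the following holds in each model $K$, for every parameter set $A\subseteq K$.
\begin{quote}
Let $n\in\N$ and $\lambda\in\Gamma_{\ge0}$. If $X\subseteq K$ is definable over $A$, $\RV_n$ and finitely many elements of $\RV_\lambda$, then there are a finite $A$-definable set $C$ and $m\in\N$ such that $X$ splits a ball $B_{\delta+\lambda}(y)$ only if $B_{\delta-m}(y)$ meets $C$.
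\end{quote}
Allowing only one element of $\RV_\lambda$ gives \emph{$1$-h-minimality}.

\begin{proof}[Proof of Theorem \ref{thm:hmin}]
Let $A$ be an elementary substructure. By Lemma \ref{lem:rigid}, each nonzero element of $\RV_n$ is definable from its valuation. So $X$ is definable over $A$, a tuple $\eta$ from $\Gamma$, and balls $B_{\gamma_i+\lambda+1}(a_i)$ with $\gamma_i=v(a_i)$, for $1\le i\le d$. We include $\lambda$ and the $\gamma_i$ in $\eta$.

Letting the parameters vary, we obtain an $A$-definable family $(X_{\eta,x})$ that contains $X$, in which $X_{\eta,x}$ depends only on $\eta$ and the box $\prod_iB_{\gamma_i+\lambda+1}(x_i)$. Here $\lambda\ge0$ and the $\gamma_i$ denote the relevant coordinates of $\eta$. Put
\[R_{\eta,\delta}=\{(x,y)\mid X_{\eta,x}\text{ splits }B_{\delta+\lambda}(y)\},\qquad W_{\eta,\delta}=R_{\eta,\delta}\Bigl(\prod_iB_{\gamma_i}(0)\Bigr).\]
By Lemma \ref{lem:basic}(a), the image under $R_{\eta,\delta}$ of a box with radii $\gamma_i+\lambda+1$ is a finite union of balls of radius $\delta+\lambda$, and hence is $(\delta+\lambda+1)$-finite. By Corollary \ref{cor:scale}, each $W_{\eta,\delta}$ is $\delta$-finite. Lemma \ref{lem:basic}(d) now gives $C$ and $m$, and since $W$ is definable over the elementary substructure $A$, we can choose $C\subseteq A$. If $X$ splits $B_{\delta+\lambda}(y)$, then $y\in W_{\eta,\delta}$, so $B_{\delta-m}(y)$ meets $C$.

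If there are definable Skolem functions, then the definable closure of any $A\subseteq K$ is an elementary substructure, and its finite subsets are $A$-definable. This gives the second assertion.
\end{proof}

Finally, the same proofs apply to Hensel minimal structures on $p$-adic fields, where the value group may carry additional structure.

\begin{proposition}
Consider a $1$-h-minimal structure on a finite extension of $\Q_p$, with constants as in Section \ref{sec:facts}. Then Theorems \ref{thm:mvi} and \ref{thm:jac} hold for it, and its theory is $\omega$-h$^{\mathrm{mix}}$-minimal.
\end{proposition}

\begin{proof}
The proofs of Theorems \ref{thm:mvi}, \ref{thm:jac} and \ref{thm:hmin} used $P$-minimality in three places. The first is Theorem \ref{thm:prep}(a). It holds here by \cite[Proposition 2.3.2 and Remark 2.3.3]{CHRV}, and $C$ is even definable over any $A\subseteq K$ over which $W$ is. The second is the existence of least elements in nonempty definable subsets of $\Gamma_{\ge0}$, which transfers from $\N$.

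The third is the case $d=1$ of Lemma \ref{lem:zoom}, where we may assume that $R(\cO)=\cO$. The map $B\mapsto1+\pi B$ identifies the balls $B\subseteq\cO$ of radius $\lambda$ with elements of $\RV_\lambda$. By \cite[Proposition 2.3.2]{CHRV}, a single pair $C,m$ serves for all the sets $R(B)$ in the definition of $1$-h-minimality. Choose $y\in\cO$ with $v(y-c)\lesssim0$ for all $c\in C$, and $B$ with $y\in R(B)$. For large $l\in\N$ the ball $B_{l-m}(y)$ misses $C$, so $R(B)$ contains $B_{l+\lambda}(y)$ and is $\lambda$-thick.
\end{proof}

\end{document}
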